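# The Strength of Program Extraction in Intuitionistic Fixed Point Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Tsuiki's intuitionistic fixed point logic IFP extracts programs from proofs that may use arbitrary classically true disjunction-free axioms. We determine what can be proved in this way. For formulas whose inductive predicates are non-computational, provability is equivalent to winning a dialogue game with a computable player. Impredicative intuitionistic higher-order logic is conservative over IFP for every formula whose negatively occurring inductive predicates are finitary or non-computational. Without this restriction conservativity fails, but one additional principle, realized by the identity, restores it. Over any type structure, the functionals that can be extracted are exactly those computable by Kleene's schemata S1–S9.

*Keywords:* proof theory, program extraction, realizability, coinduction, dialogue games, higher-type computability

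## 1. Introduction

Program extraction turns a constructive proof of a specification into a program that meets it. The system IFP of Berger and Tsuiki [4] makes this method available for abstract mathematics. It is intuitionistic first-order logic with strictly positive inductive and coinductive definitions. A proof may use as axioms any classically true sentences that are *non-computational* (nc), that is, free of disjunctions. The Soundness Theorem of [4] extracts a correct program from every such proof.

Soundness leaves open how far the method reaches. Since all classical facts may be used, no fixed proof-theoretic ordinal bounds it. On the other hand, IFP cannot quantify over predicates, and its induction principles apply only to its own formulas. Which specifications can be proved? Which functionals can be extracted? Would a stronger constructive logic yield more? We obtain the following answers.

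*Completeness:* A formula whose inductive predicates are all nc is provable from true nc axioms if and only if a certain dialogue can be won. In this dialogue a program decides the disjunctions, and an omniscient ally supplies the abstract witnesses.

*Conservativity:* From true nc axioms, intuitionistic higher-order logic proves no more than IFP, provided the inductive predicates occurring negatively in the conclusion are finitary or nc. Coinductive predicates are unrestricted. This covers all specifications built from the natural numbers and the real number representations of [4].

*Computational power:* A functional of finite type is provably total if and only if it is Kleene computable. This holds over every type structure, and for IFP and higher-order logic alike. It gives a description of Kleene's notion that mentions no computation schemata.

*Sharpness:* Conservativity fails for a sentence with a single negative occurrence of an infinitary inductive predicate.

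*Related work: infinitary proofs.* The closest precedent is the theorem of Friedman and Ščedrov [10] that arithmetical theorems of intuitionistic higher-order arithmetic and set theory have recursive well-founded proof trees, and so are provable by transfinite induction. See also [19, 22]. In our setting the structure is arbitrary, witnesses need not be computable, and coinduction makes the proof trees ill-founded. Clairambault [7] gives a game semantics for propositional fixed point logic, with definability by infinitary proofs. Curzi and Das [9] compare the functions represented by circular and finite proofs with fixed points.

*Further related work.* Our game combines Lorenzen's dialogues [23] with the players Arthur, Nimue and Merlin of Kihara [14], who builds on Lee and van Oosten [18]. Our models combine forcing and realizability as in Goodman [12], and are a form of the effectful realizability of [8]. The passage between models and strategies adapts normalization by evaluation [3] and Kripke logical relations [13]. Ordinal approximations of fixed points are a standard device, see [24]. Program extraction from higher-order logic is studied in [2]. For the search for canonical notions of computability at higher types see [20, 21].

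*Overview of the paper.* *Section 2* defines provability from classical truth and collects derived principles. *Section 3* introduces dialogues and turns winning strategies into IFP proofs. *Section 4* turns higher-order proofs into winning strategies and proves the main result, Theorem 3. *Section 5* identifies the extractable functionals. *Section 6* shows that conservativity cannot hold for all formulas. *Section 7* lists open problems. The metatheory is classical set theory with choice.

## 2. Provability from classical truth

### 2.1. The systems IFP and HOL

IFP extends many-sorted intuitionistic first-order logic with equality by predicate variables and by predicates $\mu\Phi$ and $\nu\Phi$. Here $\Phi=\lambda X\lambda\vec x\,E$, and no occurrence of $X$ in $E$ lies within the premise of an implication. The additional axioms and rules are

$$\Phi(\mu\Phi)\subseteq\mu\Phi,\qquad \frac{\Phi(P)\subseteq P}{\mu\Phi\subseteq P},\qquad \nu\Phi\subseteq\Phi(\nu\Phi),\qquad \frac{P\subseteq\Phi(P)}{P\subseteq\nu\Phi}.$$

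We treat $\mathbf{False}$ as a constant with the rule ex falso. An occurrence is *positive* or *negative* according as it lies within an even or odd number of premises. Formulas are provably monotone in positive occurrences and antitone in negative ones. A formula is *nc* if it has no disjunctions and no free predicate variables.

HOL is intuitionistic logic over the same sorts and all relation types $(\tau_1,\dots,\tau_n)$, $n\ge0$. It has abstraction and quantifiers at all types, and equality on the sorts. It contains IFP through

$$\mu\Phi=\lambda\vec x\,\forall X(\Phi(X)\subseteq X\to X(\vec x)),\qquad \nu\Phi=\lambda\vec x\,\exists X(X\subseteq\Phi(X)\land X(\vec x)).$$

Let $\mathcal M$ be a classical structure with nonempty sorts. Let $A$ be an IFP formula in its language without free object variables. Free predicate variables are allowed. We write

$$\mathcal M\vdash A$$

if IFP derives $A$ from nc sentences that are true in some expansion of $\mathcal M$ by new sorts, functions and relations. Truth refers to the actual least and greatest fixed points. We define $\mathcal M\vdash_{\rm HOL}A$ likewise. "Provable" refers to $\mathcal M\vdash$ unless stated otherwise.

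Expansions can be merged, so we introduce new symbols as needed and refer to true nc sentences simply as *axioms*. One example is $\forall\vec x(\neg\neg B\to B)$ for nc $B$. Another, for a well-ordered sort $\lambda$, is

$$\mathrm{TI}(\lambda):\quad\forall\alpha\,\mathbf{Acc}(\alpha),\qquad\text{where }\mathbf{Acc}(\alpha)\stackrel\mu=\forall\beta(\beta<\alpha\to\mathbf{Acc}(\beta)).$$

It yields transfinite induction for all formulas. Case distinctions on nc formulas are in general *not* available.

An axiom is *basic* if it contains no fixed points or is of the form $\mathrm{TI}(\lambda)$.

**Lemma 1.** *Every nc sentence true in $\mathcal M$ is derivable in IFP from basic axioms, with a single instance of* TI.

*Proof.* Add a sort $\lambda$, the successor of an infinite cardinal $\ge|\mathcal M|$. For nc $B(\vec x)$, let $[B]$ be a constant naming the relation defined by $B$. We derive $B\leftrightarrow[B]$ by induction on the number of logical symbols in $B$. We allow new constants in $B$, but the fixed points keep their arities over the sorts of $\mathcal M$.

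The first-order steps use basic axioms such as $([B]\to[C])\leftrightarrow[B\to C]$.

For $\mu\Phi$, name the stages $I_\alpha=\Phi(I_{<\alpha})$, the unions $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$, and the total union $I$ by constants. These take $\alpha$ and the parameters of $\Phi$ as further arguments. The induction hypothesis gives $\Phi(I)\equiv I$ and $\Phi(I_{<\alpha})\equiv I_\alpha$. The first equivalence yields $\mu\Phi\subseteq I$ by induction. The second yields $I_\alpha\subseteq\mu\Phi$ by transfinite induction, so $I\subseteq\mu\Phi$. The case $\nu\Phi$ is dual, with stages $J_\alpha=\Phi(\bigcap_{\beta<\alpha}J_\beta)$. ∎

### 2.2. Natural numbers

Let $\omega$ be a sort for the natural numbers, with the primitive recursive functions. Its computationally given elements are described by

$$\mathbf N(n)\stackrel\mu= n=0\lor\exists m\,(n=m+1\land\mathbf N(m)).$$

**Lemma 2.** *The following are provable.*

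(a) $\forall n\,\neg\neg\mathbf N(n)$.

(b) $\mathbf N(\vec n)\to R(\vec n)\lor\neg R(\vec n)$, *for primitive recursive $R$.*

(c) $\mathbf N(\vec n)\land\varphi(\vec n)\simeq m\to\mathbf N(m)$, *for partial computable $\varphi$.*

*Proof.* (a) Use $\mathrm{TI}(\omega)$. From $\neg\mathbf N(n)$ we get $n\ne0$, hence $n-1<n$ and $\neg\mathbf N(n-1)$.

(b) Induction on $\mathbf N$ shows that $\mathbf N$ is closed under primitive recursive functions. Moreover $\mathbf N(n)\to n=0\lor n\neq0$.

(c) By Kleene's normal form theorem it suffices to prove $\mathbf N(t)$, where $t$ is least with $R(\vec n,t)$ for a primitive recursive $R$. We prove $\forall i\,(i+d=t\land\mathbf N(i)\to\mathbf N(t))$ by transfinite induction on $d$. Decide $R(\vec n,i)$. If it holds, then $i=t$. Otherwise $d\neq0$, and the induction hypothesis applies to $d-1$ and $i+1$. ∎

### 2.3. Stages of inductive definitions

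For a well-ordered sort $\lambda$ and a predicate $Y(\alpha,\vec x)$, put $Y_{<\alpha}=\lambda\vec x\,\exists\beta(\beta<\alpha\land Y(\beta,\vec x))$. Given $\Phi$, define

$$K(\alpha,\vec x)\stackrel\nu=\Phi(K_{<\alpha})(\vec x),\qquad \mu^\lambda\Phi=\lambda\vec x\,\exists\alpha\,K(\alpha,\vec x).$$

Thus $\mu^\lambda\Phi$ is defined by *co*induction. We call $\mu\Phi\subseteq\mu^\lambda\Phi$ the *stage principle*.

The operator $\Phi=\lambda X\lambda\vec x\,E$ is *finitary* if $E$ is built by $\land,\lor,\exists$ from atoms $X(\vec t)$ and formulas not containing $X$.

**Lemma 3.** (a) *$\mu^\lambda\Phi\subseteq\mu\Phi$ is provable.* (b) *If $\Phi$ is finitary, $\mu\Phi\subseteq\mu^\omega\Phi$ is provable.*

*Proof.* (a) Prove $K(\alpha,\cdot)\subseteq\mu\Phi$ by transfinite induction.

(b) By induction on $E$ we have $E[\mu^\omega\Phi/X]\to\exists\alpha\,E[K_{<\alpha}/X]$. Take a successor at atoms and a maximum at conjunctions. Since $K$ is a fixed point, $\Phi(\mu^\omega\Phi)\subseteq\mu^\omega\Phi$ follows. ∎

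An occurrence of a fixed point is *active* if it does not lie in an nc subformula. A formula is *$\mu$-free* if it has no active $\mu$. It is *negatively finitary* if every active negative occurrence of a predicate $\mu\Phi$ has finitary $\Phi$. Note that $\mathbf N$ is finitary.

### 2.4. Simultaneous coinduction

Let $A$ be $\mu$-free, with distinct bound variables. Its *nodes* are its subformula occurrences that do not lie properly inside an nc subformula. We add one further positive node, $\mathbf{False}$. A node is of one of four kinds:

- an *nc node*;
- a *variable node* $X(\vec t)$, with $X$ free in $A$;
- a non-nc formula formed by a connective or quantifier;
- a *recursive node*, which is a non-nc formula $\nu(\lambda X\lambda\vec y\,E)(\vec t)$ or an atom $X(\vec t)$ bound by such a fixed point. In both cases $E$ is its *body*.

For a node $D$, obtain $D^\circ$ by successively replacing the predicate variables bound outside $D$ by their fixed points. For a recursive node, $D^\circ\to E^\circ[\vec t/\vec y]$ holds by coclosure.

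Call $D$ *self-contained* if $D^\circ=D$. By strict positivity, premises of implications are self-contained. The *spine* of a self-contained $D$ consists of the nodes in $D$ that lie in no premise within $D$. They have the polarity of $D$.

Suppose formulas $P_C$ are given whose free object variables are among those of $C^\circ$ and some fresh parameters. Define

$$C^P=\begin{cases} C& C\text{ an nc or variable node},\\ P_{C_0}\diamond P_{C_1}& C=C_0\diamond C_1,\ \diamond\in\{\land,\lor\},\\ C_0\to P_{C_1}& C=C_0\to C_1,\\ \mathsf Qx\,P_{C_0}& C=\mathsf Qx\,C_0,\ \mathsf Q\in\{\forall,\exists\},\\ P_E[\vec t/\vec y]& C\text{ recursive, as above}.\end{cases}$$

**Lemma 4.** *Let $D$ be self-contained. IFP derives $P_D\to D$ from the formulas $P_C\to C^P$, for $C$ in the spine of $D$, each universally closed in the variables of $C^\circ$.*

*Proof.* Obtain $C[P]$ from $C$ by replacing each variable $X$ bound outside $C$ by $\lambda\vec y\,P_E$, where $E$ is the corresponding body. We show $P_C\to C[P]$ by induction on $C$ in the spine.

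For $C=X(\vec t)$ this is an assumption. For $C=\nu(\lambda X\lambda\vec y\,E)(\vec t)$, write $C[P]=(\nu\Psi)(\vec t)$. The induction hypothesis for $E$ says $\lambda\vec y\,P_E\subseteq\Psi(\lambda\vec y\,P_E)$, so coinduction applies. For an implication note that $C_0[P]=C_0$. The other cases are immediate. Finally, $D[P]=D$. ∎

## 3. Dialogues

### 3.1. Processes

A *process* is a number $\langle f,v\rangle$, written $f\cdot v$. Its *outcome* is $\varphi_f(v)$, if this is defined. We read an outcome as either "return $v'$" or "ask $(q,k)$". After asking the query $q$ and receiving an answer $s$, the process continues as $k\cdot s$.

All properties of processes below depend only on their outcomes. By the recursion theorem we may therefore define processes by recursive equations.

The process $\mathbf{ret}\,v$ returns $v$. For computable $p(v)$, the index $\lambda v.p(v)$ satisfies $(\lambda v.p(v))\cdot v=p(v)$. The process $\mathbf{let}\ v=p\ \mathbf{in}\ p'(v)$ behaves as $p'(v)$ if $p$ returns $v$. If $p$ asks $(q,k)$, it asks $(q,\ \lambda s.\,\mathbf{let}\ v=k\cdot s\ \mathbf{in}\ p'(v))$.

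### 3.2. The game

Fix $\mathcal M$ and a $\mu$-free $A$. A *statement* is a node $D$ together with values in $\mathcal M$ for the free object variables of $D^\circ$. We write statements as sentences with parameters. The body of a recursive statement is the node $E$, with $\vec y$ given the values of $\vec t$ and the other variables unchanged.

A *configuration* $(p,\Gamma,C)$ consists of:

- a process $p$;
- a finite list $\Gamma=\Gamma_0,\dots,\Gamma_{n-1}$ of statements at negative nodes, the *hypotheses*;
- a statement $C$ at a positive node, the *goal*.

Arthur, who follows $p$, and Nimue form a team against Merlin. Nimue and Merlin see everything and need not be computable. A round proceeds as follows.

1. If $C$ is a true nc statement, or $\Gamma$ contains a false nc statement, the team wins.
2. Otherwise Nimue may *restart*, passing to $(p',\Gamma,\mathbf{False})$ for a process $p'$ of her choice.
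3. If she does not, $p$ must ask $(q,k)$, where $q$ codes a legal move. Otherwise the team loses. A move selects the goal or the address of a hypothesis, and specifies a bit $b$. Its effect is given in the table.

| Selected statement | Goal move | Hypothesis move |
|---|---|---|
| $B_0\land B_1$ | Merlin picks $j$; the goal is $B_j$ | append $B_b$ |
| $B_0\lor B_1$ | the goal is $B_b$ | Merlin picks $j$; append $B_j$ |
| $B_0\to B_1$ | append $B_0$; the goal is $B_1$ | Merlin *concedes* (append $B_1$) or *challenges* (the goal is $B_0$) |
| $\forall x\,B$ | Merlin picks $a$; the goal is $B(a)$ | Nimue picks $a$; append $B(a)$ |
| $\exists x\,B$ | Nimue picks $a$; the goal is $B(a)$ | Merlin picks $a$; append $B(a)$ |
| recursive | the goal is the body | append the body |
| variable $X(\vec t)$ | illegal | a win if the goal is $X$ with the same argument values; otherwise illegal |
| nc | illegal | illegal |

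The next process is $k\cdot\langle j,n\rangle$. Here $j$ is Merlin's bit if he picked one, $j=2$ after a challenge, and $j=0$ otherwise. So Arthur learns the address $n$ of a new hypothesis, but never an element of $\mathcal M$.

Challenges and restarts are called *jumps*. The team wins an infinite play if it contains finitely many jumps and infinitely many goal moves.

Let $F(\mathcal Z,\mathcal Y,\mathcal X)$ be the set of configurations from which Nimue can ensure that the round ends in one of four ways: a win, a jump into $\mathcal Z$, a goal move into $\mathcal Y$, or another move into $\mathcal X$. The game is a parity game between Nimue and Merlin. By the usual fixed point formula [26], her winning region is

$$\mathrm{Win}=\mu\mathcal Z\,\nu\mathcal Y\,\mu\mathcal X\,F(\mathcal Z,\mathcal Y,\mathcal X).$$

The proofs below use this formula as the definition. *The team wins the dialogue for $A$* if $(p,\emptyset,A)\in\mathrm{Win}$ for some $p$.

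### 3.3. From strategies to proofs

**Theorem 1 (Completeness).** *If the team wins the dialogue for a $\mu$-free formula $A$, then $\mathcal M\vdash A$.*

*Proof.* Add sorts for numbers, statements, lists and sufficiently many ordinals. Add function symbols $\ulcorner D\urcorner(\vec x)$ forming statements, and constants for the sets

$$\mathcal Z_\alpha=\nu\mathcal Y\,\mu\mathcal X\,F(\mathcal Z_{<\alpha},\mathcal Y,\mathcal X),\qquad \mathcal X_{\alpha,\gamma}=F(\mathcal Z_{<\alpha},\mathcal Z_\alpha,\mathcal X_{\alpha,<\gamma}).$$

Here a subscript ${<}\alpha$ or ${<}\gamma$ denotes the union of the earlier stages. Then $\mathrm{Win}=\bigcup_\alpha\mathcal Z_\alpha$ and $\mathcal Z_\alpha=\bigcup_\gamma\mathcal X_{\alpha,\gamma}$.

With $B$ ranging over the finitely many negative nodes, put

$$H(\Gamma)=\mathbf N(|\Gamma|)\land\forall i\Big(\mathbf N(i)\land i<|\Gamma|\to\bigvee_B\exists\vec y\,\big(\Gamma_i=\ulcorner B\urcorner(\vec y)\land B^\circ(\vec y)\big)\Big).$$

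By Lemma 2(b), $H(\Gamma)$ and $B^\circ(\vec y)$ imply $H$ of the list extended by $\ulcorner B\urcorner(\vec y)$. For a positive node $C$ put

$$P_C(\vec x)=\exists p,\Gamma\,\big(\mathbf N(p)\land H(\Gamma)\land(p,\Gamma,\ulcorner C\urcorner(\vec x))\in\mathcal Z_\alpha\big),$$

with $\alpha$ as a parameter. By transfinite induction on $\alpha$ we prove in IFP the finite conjunction of the formulas

$$\forall\vec x\,(P_D\to D)\qquad(D\text{ positive and self-contained}).\tag{1}$$

By Lemma 4 it suffices to prove $P_C\to C^P$ for each positive $C$. To this end we show, by a side induction on $\gamma$, that for all $p,\Gamma,\vec x$,

$$\mathbf N(p)\land H(\Gamma)\land(p,\Gamma,\ulcorner C\urcorner(\vec x))\in\mathcal X_{\alpha,\gamma}\to C^P(\vec x).$$

Assume the premise. We cannot distinguish cases according to how the round goes. Instead we refute the alternatives to Arthur making a move.

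- If $C$ is an nc node, then $C^P=C$ is stable. So we may assume that the goal is not true.
- Suppose $\Gamma_i$ is a false nc statement. Then $\mathbf N(i)$ contradicts $H(\Gamma)$, which is impossible by Lemma 2(a).
- Suppose $(p',\Gamma,\mathbf{False})\in\mathcal Z_{<\alpha}$. Then $\mathbf N(p')$ contradicts the main induction hypothesis for the node $\mathbf{False}$. This is again impossible by Lemma 2(a).

An axiom now tells us that $p$ asks a legal move $(q,k)$. It also tells us that, for a suitable choice by Nimue, all successors lie in the sets prescribed by $F$. By Lemma 2, the components of $q$ and all processes $k\cdot\langle j,|\Gamma|\rangle$ satisfy $\mathbf N$. In particular we can decide which move is made.

*Goal move.* Legality excludes nc and variable nodes. The successors lie in $\mathcal Z_\alpha$, and we read off $C^P$ as follows. For $\land$ and $\forall$ we use all successors. For $\lor$ we decide $b$. For $\exists$ an axiom supplies Nimue's witness. For $C_0\to C_1$ we assume $C_0$, extend $H(\Gamma)$ and obtain $P_{C_1}$. For a recursive node we obtain $P_E[\vec t/\vec y]$.

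*Hypothesis move at $i$.* From $H(\Gamma)$ we get a case distinction on the node $B$ of $\Gamma_i$, together with $B^\circ(\vec y)$. Legality excludes nc nodes. If $B$ is a variable node, legality and the equality rules give $C$, which is $C^P$.

In every other case we prove one of the statements that can be appended:

- for $\land$, by deciding $b$;
- for $\lor$ and $\exists$, by elimination;
- for $\forall$, by instantiating with Nimue's element, supplied by an axiom;
- for a recursive node, by coclosure;
- for $B_0\to B_1$, by noting that the configuration after a challenge lies in $\mathcal Z_{<\alpha}$. The main induction hypothesis gives $B_0$, hence $B_1^\circ$.

Thus $H$ holds of the extended list. The corresponding successor lies in $\mathcal X_{\alpha,<\gamma}$, and the side induction hypothesis gives $C^P$.

This proves (1). A winning initial process is a numeral, so it satisfies $\mathbf N$. Hence $P_A$ holds for some $\alpha$, and $A$ follows. ∎

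*Remark.* Read classically, (1) shows that a configuration with true hypotheses and a false nc goal is never winning.

## 4. Realizability in frames

### 4.1. Frames and soundness

Consider a nonempty preordered set $W$ of *worlds*, a subset $\mathrm{Inc}$ of *inconsistent* worlds, and a relation $w\rhd_qU$. Here $q\in\mathbb N$ and $U\subseteq\mathbb N\times\{w':w'\ge w\}$. The relation says that the query $q$ may be put at $w$, with the possible answers and resulting worlds listed in $U$.

For $V\subseteq\mathbb N\times W$, let $V^*$ be the least set containing $(p,w)$ whenever one of the following holds.

- (R1) $w\in\mathrm{Inc}$.
- (R2) $p$ returns $v$, and $(v,w)\in V$.
- (R3) $p$ asks $(q,k)$, and there is $U$ with $w\rhd_qU$ and $(k\cdot s,w')\in V^*$ for all $(s,w')\in U$.

These data form a *frame* if $(p,w)\in\emptyset^*$ implies $w\in\mathrm{Inc}$.

Induction on $V^*$ gives the *sequencing rule*: if $(p,w)\in V^*$, and $(p'(v),w')\in V'^*$ for all $(v,w')\in V$ with $w'\ge w$, then $(\mathbf{let}\ v=p\ \mathbf{in}\ p'(v),\,w)\in V'^*$.

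Let $\Omega$ be the set of those $V\subseteq\mathbb N\times W$ that are upward closed in the world. Sorts are interpreted as in $\mathcal M$, and relation types by all $\Omega$-valued functions. A true equation or atomic formula of $\mathcal M$ has the value $\mathbb N\times W$. A false one has the value $\emptyset$, as does $\mathbf{False}$. The remaining clauses are

$$\begin{aligned}
V_0\land V_1&=\{(\langle v_0,v_1\rangle,w):(v_0,w)\in V_0,\ (v_1,w)\in V_1\},\\
V_0\lor V_1&=\{(\langle j,v\rangle,w):j\in\{0,1\},\ (v,w)\in V_j\},\\
V_0\to V_1&=\{(f,w):(f\cdot v,w')\in V_1^*\text{ for all }(v,w')\in V_0\text{ with }w'\ge w\},\\
\forall a\,V_a&=\{(p,w):(p,w')\in V_a^*\text{ for all }a\text{ and all }w'\ge w\},\\
\exists a\,V_a&=\textstyle\bigcup_aV_a.
\end{aligned}$$

We write $[\![B]\!]$ for the value of $B$. A formula $B$ is *valid* if a single process $p$ satisfies $(p,w)\in[\![B]\!]^*$ for all worlds and all assignments. We allow constants naming arbitrary elements of the interpreted types.

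**Theorem 2 (Soundness).** *In every frame, the valid formulas are closed under derivability in HOL and include all true nc sentences.*

*Proof.* For each derivation of $B_1,\dots,B_n\vdash C$ we construct a computable $p(\vec v)$ with the following property: under every assignment, if $(v_i,w)\in[\![B_i]\!]$ for all $i$, then $(p(\vec v),w)\in[\![C]\!]^*$.

Assumptions are handled by $\mathbf{ret}\,v_i$, reflexivity by $\mathbf{ret}\,0$, and ex falso by the process of its premise. For the congruence rule, run the process for the equation and then that for the other premise. For the logical rules, with $p,p',p_0,p_1$ coming from the premises, take:

| | Introduction | Elimination |
|---|---|---|
| $\land$ | $\mathbf{let}\ v=p\ \mathbf{in}\ \mathbf{let}\ v'=p'\ \mathbf{in}\ \mathbf{ret}\langle v,v'\rangle$ | $\mathbf{let}\ \langle v_0,v_1\rangle=p\ \mathbf{in}\ \mathbf{ret}\,v_j$ |
| $\lor$ | $\mathbf{let}\ v=p\ \mathbf{in}\ \mathbf{ret}\langle j,v\rangle$ | $\mathbf{let}\ \langle j,v\rangle=p\ \mathbf{in}\ p_j(\vec v,v)$ |
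| $\to$ | $\mathbf{ret}\,\lambda v.p(\vec v,v)$ | $\mathbf{let}\ f=p\ \mathbf{in}\ \mathbf{let}\ v=p'\ \mathbf{in}\ f\cdot v$ |
| $\forall$ | $\mathbf{ret}\,p$ | $\mathbf{let}\ r=p\ \mathbf{in}\ r$ |
| $\exists$ | $p$ | $\mathbf{let}\ v=p\ \mathbf{in}\ p'(\vec v,v)$ |

Correctness follows from the sequencing rule and upward closure. The quantifier cases are the same at all types.

By Lemma 1 it remains to validate the basic axioms. For an nc formula $B$ without fixed points, define a number $c_B$ as follows. It is $0$ for atoms, and

$$c_{B\land C}=\langle c_B,c_C\rangle,\quad c_{\exists xB}=c_B,\quad c_{\forall xB}=\mathbf{ret}\,c_B,\quad c_{B\to C}=\lambda u.\mathbf{ret}\,c_C.$$

We claim, for every assignment:

- (i) if $B$ is true, then $(c_B,w)\in[\![B]\!]$ for all $w$;
- (ii) if $B$ is false and $(v,w)\in[\![B]\!]$, then $w\in\mathrm{Inc}$.

Observe that (ii) implies $[\![B]\!]^*\subseteq\emptyset^*$ for false $B$. By the frame condition, $(p,w)\in[\![B]\!]^*$ then forces $w\in\mathrm{Inc}$.

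The claim follows by induction on $B$. A true implication with a false premise uses (ii) and (R1). For a false implication $B\to C$, apply the given realizer to $c_B$ and use the observation for $C$. For a false universal formula, use the observation at a counterexample. The other cases are immediate.

Finally consider $\mathrm{TI}(\lambda)$. Let $(s,w)\in[\![\forall\alpha(\forall\beta(\beta<\alpha\to X\beta)\to X\alpha)]\!]$. Define, computably in $s$,

$$r=\mathbf{let}\ g=s\ \mathbf{in}\ g\cdot(\mathbf{ret}\,\lambda u.r).$$

By induction on $\alpha$, we have $(r,w')\in[\![X\alpha]\!]^*$ for all $w'\ge w$. Hence $(r,w)\in[\![\forall\alpha\,X\alpha]\!]$. ∎

Two consequences will be used. First, every nc formula is validly equivalent to the constant naming the relation it defines. Second, put $\mathrm{num}(n)=\{n\}\times W$. Then $\mathbf N\equiv\mathrm{num}$ is valid. Indeed, $\mathrm{num}$ is closed under the operator defining $\mathbf N$, and the converse inclusion is realized by iterating the realizer of the closure axiom.

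**Lemma 5.** *Let $\kappa\ge|\mathcal M|,|W|$ be an infinite cardinal and let $\lambda=\kappa^+$. Then $\mu\Phi\subseteq\mu^\lambda\Phi$ is valid for every $\Phi$ whose arity consists of sorts of $\mathcal M$.*

*Proof.* Fix values for the parameters of $\Phi$. Its variable occurs only positively in the HOL translation, so $[\![\Phi]\!]$ is monotone with respect to inclusion. The sets $V_\alpha=[\![\Phi]\!](\bigcup_{\beta<\alpha}V_\beta)$, for $\alpha<\lambda$, form an increasing chain of subsets of a set of size at most $\kappa$. Hence their union is a fixed point of $[\![\Phi]\!]$.

Name the family $V$ by a constant, with the parameters as further arguments. The union $\bigcup_{\beta<\alpha}V_\beta$ is validly equivalent to $V_{<\alpha}$. So coinduction gives $V\subseteq K$, and induction gives $\mu\Phi\subseteq\lambda\vec x\,\exists\alpha\,V(\alpha,\vec x)$. ∎

### 4.2. The dialogue frame

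Fix a $\mu$-free $A$. Let the worlds be the lists of hypotheses, ordered by extension. Put $\Gamma\in\mathrm{Inc}$ if $(p,\Gamma,\mathbf{False})\in\mathrm{Win}$ for some $p$.

A query $q=\langle i,b,c\rangle$ consists of a hypothesis move $(i,b)$ and a process $c$. It may be put at $\Gamma$ if $\Gamma_i$ exists and is neither an nc nor a variable statement. If $\Gamma_i$ is an implication $B_0\to B_1$, we require in addition that $(c,\Gamma,B_0)\in\mathrm{Win}$.

For each choice Nimue can make in this move we put $\Gamma\rhd_qU$. Here $U$ lists the answers and extended lists resulting from all of Merlin's responses other than a challenge.

To turn a process of this frame into a strategy, define $\mathrm{play}(p,f)$ recursively.

- If $p$ returns $v$, it behaves as $f\cdot v$.
- If $p$ asks $(\langle i,b,c\rangle,k)$, it makes the hypothesis move $(i,b)$. After a challenge it continues as $c$. After any other answer $s$ it continues as $\mathrm{play}(k\cdot s,f)$.

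**Lemma 6.** *Let $\mathcal Y$ be any set of configurations, and let $\mathcal X$ be the least fixed point of $F(\mathrm{Win},\mathcal Y,\cdot)$. Suppose $(p,\Gamma)\in V^*$, and $(f\cdot v,\Gamma',C)\in\mathcal X$ for all $(v,\Gamma')\in V$ with $\Gamma'\ge\Gamma$. Then $(\mathrm{play}(p,f),\Gamma,C)\in\mathcal X$.*

*Proof.* Induction on $V^*$. In case (R1), Nimue can restart into $\mathrm{Win}$. Case (R2) is the assumption. In case (R3), Nimue makes the choice belonging to $U$. A challenge then leads into $\mathrm{Win}$, and every other response leads into $\mathcal X$ by the induction hypothesis. ∎

For $\mathcal Y=\mathrm{Win}$ we have $\mathcal X=\mathrm{Win}$. Taking $V=\emptyset$ and $C=\mathbf{False}$ shows that we have defined a frame.

For negative nodes $B$ and positive nodes $C$, introduce the $\Omega$-valued predicates

$$\begin{aligned}{\uparrow}B(\vec a)&=\{(i,\Gamma):\Gamma_i=B(\vec a)\},\\ {\downarrow}C(\vec a)&=\{(c,\Gamma):(c,\Gamma',C(\vec a))\in\mathrm{Win}\text{ for all }\Gamma'\ge\Gamma\}.\end{aligned}$$

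Treat each free predicate variable $X$ of $A$ as a constant. Its value at $\vec b$ is the set of pairs $(i,\Gamma)$ such that $\Gamma_i$ is a variable statement for $X$ with argument values $\vec b$.

**Lemma 7.** *Let $D$ be self-contained. If $D$ is negative, ${\uparrow}D\to D$ is valid. If $D$ is positive, $D\to{\downarrow}D$ is valid.*

*Proof.* Induction on the size of $D$. The induction hypothesis applies to the premises of all implications in the spine of $D$.

*Case $D$ is negative.* We apply Lemma 4 with $P_B={\uparrow}B$. So we must realize ${\uparrow}B\to B^P$ for each $B$ in the spine. Let $i$ be the given address.

- If $B$ is nc, we may replace it by its constant and return $0$. This is correct because a list containing a false nc statement is inconsistent.
- If $B$ is a variable node, return $i$.
- For $\land$, query $i$ with both bits and return the pair of new addresses.
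- For $\lor$, query $i$ and return the answer $\langle j,n\rangle$.
- For $\exists$ and for recursive nodes, query $i$ and return the new address.
- For $\forall$, return the process that queries $i$ and returns the new address. It works for every instance, since Nimue may choose any element.
- For $B_0\to B_1$, return the function that, given $c$, asks $\langle i,0,c\rangle$ and returns the new address. It realizes ${\downarrow}B_0\to{\uparrow}B_1$. By the induction hypothesis $B_0\to{\downarrow}B_0$ is valid, so we obtain $B_0\to{\uparrow}B_1$.

*Case $D$ is positive.* For $C$ in the spine, define $C^+$ as follows:

- for an nc node, it is the constant for $C$;
- for $C=C_0\to C_1$, it is ${\uparrow}C_0\to C_1^\circ$;
- for a recursive node, it is $E^\circ[\vec t/\vec y]$;
- otherwise it is $C^\circ$.

Then $C^\circ\to C^+$ is valid, by Theorem 2, the induction hypothesis, or coclosure. Let $u_C(v)$ be a process witnessing this. Define, by simultaneous recursion over the spine,

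$$\sigma_C(p)=\mathrm{play}(\mathbf{let}\ v=p\ \mathbf{in}\ u_C(v),\ f_C).$$

For an nc node, $f_C$ is arbitrary. For a variable node, $f_C\cdot v$ makes the hypothesis move at address $v$. In all other cases $f_C\cdot v$ makes a goal move, and after the answer $\langle j,n\rangle$ it continues as follows:

| $C$ | Continuation |
|---|---|
| $C_0\land C_1$, with $v=\langle v_0,v_1\rangle$ | $\sigma_{C_j}(\mathbf{ret}\,v_j)$ |
| $C_0\lor C_1$, with $v=\langle b,v'\rangle$ (the move uses bit $b$) | $\sigma_{C_b}(\mathbf{ret}\,v')$ |
| $C_0\to C_1$ | $\sigma_{C_1}(v\cdot n)$ |
| $\forall x\,C_0$ | $\sigma_{C_0}(v)$ |
| $\exists x\,C_0$ | $\sigma_{C_0}(\mathbf{ret}\,v)$ |
| recursive, with body $E$ | $\sigma_E(\mathbf{ret}\,v)$ |

Let $\mathcal Y$ consist of the configurations $(\sigma_C(p),\Gamma,C(\vec a))$ with $C$ in the spine and $(p,\Gamma)\in[\![C^\circ(\vec a)]\!]^*$.

Suppose $(v,\Gamma')\in[\![C^+(\vec a)]\!]$. We claim that $(f_C\cdot v,\Gamma',C(\vec a))\in F(\mathrm{Win},\mathcal Y,\emptyset)$. For nc and variable nodes the team wins at once. In the other cases the goal move leads into $\mathcal Y$, by the clause defining the connective. For $\exists$, Nimue picks an element at which $v$ is a realizer. For $\to$, the address $n$ realizes ${\uparrow}C_0$ at the extended list.

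The sequencing rule and Lemma 6 now give $\mathcal Y\subseteq\mu\mathcal X\,F(\mathrm{Win},\mathcal Y,\mathcal X)$. Since $\mathrm{Win}$ is the greatest set with this property, $\mathcal Y\subseteq\mathrm{Win}$. Hence $\lambda v.\mathbf{ret}\,\sigma_D(\mathbf{ret}\,v)$ realizes $D\to{\downarrow}D$. ∎

### 4.3. The main theorem

**Theorem 3 (Conservativity and completeness).** *For every structure $\mathcal M$ and every negatively finitary formula $A$, the following are equivalent.*

(a) $\mathcal M\vdash A$.

(b) $\mathcal M\vdash_{\rm HOL}A$.

(c) *$A$ is valid in every frame.*

*If $A$ is $\mu$-free, they are also equivalent to:*

(d) *The team wins the dialogue for $A$.*

*Proof.* The implication (a)⇒(b) is clear, and (b)⇒(c) is Theorem 2.

Let $A$ be $\mu$-free and valid in its dialogue frame. By Lemma 7, ${\downarrow}A$ is valid, say by the process $p$. Lemma 6 with $\mathcal Y=\mathrm{Win}$ gives $(\mathrm{play}(p,\lambda c.c),\emptyset,A)\in\mathrm{Win}$. This proves (c)⇒(d), and (d)⇒(a) is Theorem 1.

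It remains to prove (c)⇒(a) for negatively finitary $A$. Replace each active negative $\mu\Phi$ by $\mu^\omega\Phi$. By Lemma 3 the result $A'$ is provably equivalent to $A$, so it is valid in every frame.

Let $\kappa\ge|\mathcal M|$ be infinite and $\lambda=\kappa^+$. Replace the remaining active $\mu\Phi$, all of which are positive, by $\mu^\lambda\Phi$. The result $A''$ is $\mu$-free, and $A''\to A'$ is provable by Lemma 3(a).

Consider the dialogue frame of $A''$. The variables of sort $\lambda$ are bound at positive nodes. By strict positivity they are not free in any premise. Hence they are not free in $B^\circ$ for any negative node $B$, and the frame has at most $\kappa$ worlds.

By Lemma 5, $A'\leftrightarrow A''$ is valid in this frame, and therefore so is $A''$. The $\mu$-free case gives $\mathcal M\vdash A''$, hence $\mathcal M\vdash A$. ∎

**Corollary 1.** *Let $A$ be any IFP sentence with $\mathcal M\vdash_{\rm HOL}A$, and let $\lambda$ be a cardinal greater than $|\mathcal M|$ and $2^{\aleph_0}$. Then IFP derives $A$ from true nc axioms and instances of $\mu\Phi\subseteq\mu^\lambda\Phi$. These instances are realized by the identity in the sense of [4], so the extraction procedure of [4] yields a realizer of $A$.*

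*Proof.* Obtain $A'$ by replacing each active negative $\mu\Phi$ by $\mu^\lambda\Phi$. By Lemma 3(a), $A\to A'$ is provable. So $\mathcal M\vdash A'$ by Theorem 3. The stage principle gives $A'\to A$.

In [4, Sect. 3], the realizability predicate of $\mu\Phi$ is $\mu\Psi$ for a certain operator $\Psi$, and likewise for $\nu$. Existential quantifiers and nc conjuncts do not change realizers. Hence the realizability predicate of $\mu^\lambda\Phi$ is $\mu^\lambda\Psi$, with the same type of realizers. The domain of realizers has size $2^{\aleph_0}$, so $\Psi$ closes before $\lambda$ and $\mu\Psi=\mu^\lambda\Psi$. For Harrop operators, which have trivial realizers, the same argument applies to their Harrop interpretation.

Now apply the Soundness Theorem of [4, Sect. 4] in its form with assumptions. It extracts a program that realizes the conclusion when given realizers of the assumptions. ∎

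**Example.** Over the reals, the signed digit and Gray code predicates of [4] are

$$\begin{aligned}\mathbf S(x)&\stackrel\nu=\exists d\,\big((d=-1\lor d=1\lor d=0)\land|2x-d|\le1\land\mathbf S(2x-d)\big),\\ \mathbf G(x)&\stackrel\nu=|x|\le1\land(x\ne0\to x\le0\lor x\ge0)\land\mathbf G(t(x)),\end{aligned}$$

where $t(x)=1-2|x|$. The inclusion $\mathbf S\subseteq\mathbf G$ is proved in [4]. The converse is known to have no sequential program [25]. The dialogue shows directly that it is unprovable, even in HOL.

Merlin picks $x\in[-1,1]$ and steers the goal towards the disjunction of digits. To win, Arthur must eventually use an implication or name a digit. Until then his answers do not depend on $x$, and all hypotheses are true.

If he first uses the implication for $t^n(x)$, Merlin takes $x$ with $t^n(x)=0$ and challenges. Otherwise Arthur names the same digit for $x=1$ and $x=-1$. For one of these, either the digit differs from Nimue's $d$ or $|2x-d|\le1$ fails. In every case Merlin can reach a false nc goal with true hypotheses. By the remark after Theorem 1, the team loses.

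## 5. Kleene computability

A *type structure* is a sequence $\mathcal A=(\mathcal A_k)_k$ with $\mathcal A_0=\mathbb N$ and $\emptyset\ne\mathcal A_{k+1}\subseteq\mathbb N^{\mathcal A_k}$. Examples are the full type structure and the Kleene–Kreisel continuous functionals.

Kleene's relation $\{e\}(\vec x)=n$ is defined inductively by the following schemata [15, 21]: successor, constants and identity (S1–S3), composition (S4), primitive recursion (S5), permutation (S6), application of a type 1 argument (S7), and

$$\text{(S8)}\quad\{e\}(y,\vec x)=y(\lambda z.\{h\}(y,z,\vec x)),\qquad\text{(S9)}\quad\{e\}(d,\vec x,\vec x')=\{d\}(\vec x).$$

In S8 the function $\lambda z.\{h\}(y,z,\vec x)$ must be total and belong to $\mathcal A$. We use the standard facts that Kleene computations include the partial computable functions, and are effectively closed under definition by cases, minimization and substitution of numbers.

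Regard $\mathcal A$ as a structure with application, and define

$$\mathbf T_0=\mathbf N,\qquad\mathbf T_{k+1}(y)=\forall x\,(\mathbf T_k(x)\to\mathbf N(y\,x)).$$

A program extracted from a proof of $\mathbf T_{k+1}(y)$ computes $y\,x$ from any realizer of $\mathbf T_k(x)$.

**Theorem 4 (Extractable functionals).** *Let $\mathcal A$ be a type structure, let $\vec x$ have types $k_1,\dots,k_r$, and let $U(\vec x)$ and $R(\vec x,n)$ be arbitrary relations on $\mathcal A$. Put*

$$A=\forall\vec x\,\Big(U(\vec x)\land\bigwedge_i\mathbf T_{k_i}(x_i)\to\exists n\,(\mathbf N(n)\land R(\vec x,n))\Big).$$

*The following are equivalent.*

(a) $\mathcal A\vdash A$.

(b) $\mathcal A\vdash_{\rm HOL}A$.

(c) *There is an index $e$ such that, for all $\vec x\in U$, the value $\{e\}(\vec x)$ is defined and $R(\vec x,\{e\}(\vec x))$ holds.*

*In particular, $\mathbf T_{k+1}(y)$ is provable for a given $y\in\mathcal A_{k+1}$ if and only if $y$ is Kleene computable.*

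*Proof.* The implication (a)⇒(b) is clear.

(b)⇒(c). Let the worlds be the finite lists of elements of $\mathcal A$, ordered by extension, with $\mathrm{Inc}=\emptyset$. Let $\mathrm{sig}(w)$ code the list of types of $w$. The query $0$ has the single answer $\mathrm{sig}(w)$. The query $d+1$ may be put when $\{d\}(w)$ is defined, and has this value as its single answer. Queries do not change the world. Since $\emptyset^*=\emptyset$, this is a frame. We replace $\mathbf N$ by $\mathrm{num}$ throughout.

The run of a process at $w$ is deterministic. It can be simulated by a Kleene computation, using S9 for the queries. So there is a computable function $\mathrm{sim}$ such that

$$(p,w)\in V^*\quad\text{implies}\quad(\{\mathrm{sim}(\mathrm{sig}(w),p)\}(w),\,w)\in V.$$

By induction on $k$ we construct computable functions $r_k$ and $d_k$ with the following properties.

- (i) If $w_i$ has type $k$, then $(r_k(i),w)\in[\![\mathbf T_k(w_i)]\!]^*$.
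- (ii) If $(v,w)\in[\![\mathbf T_k(y)]\!]$, then $d=d_k(\mathrm{sig}(w),v)$ is an index for $y$ relative to $w$. This means $\{d\}(w)=y$ if $k=0$, and $\{d\}(w,z)=y\,z$ for all $z\in\mathcal A_{k-1}$ if $k>0$.

The process $r_0(i)$ asks for the signature and then for the $i$-th entry, which it returns. The index $d_0(s,v)$ is one for the constant $v$.

For $d_{k+1}$, let $(v,w)\in[\![\mathbf T_{k+1}(y)]\!]$. By (i) for $k$, the process

$$\mathbf{let}\ g=v\ \mathbf{in}\ \mathbf{let}\ u=r_k(|w|)\ \mathbf{in}\ g\cdot u$$

returns $y\,z$ at the world $(w,z)$, for every $z\in\mathcal A_k$. Apply $\mathrm{sim}$ to it.

For $r_{k+1}(i)$ we must compute $w_i\,x$ from a realizer $u$ of $\mathbf T_k(x)$ at a world $w'\ge w$. Ask for the signature $s$ of $w'$. By (ii) for $k$, $d_k(s,u)$ is an index for $x$ relative to $w'$. From it form an index $d'$ with $\{d'\}(w')=w_i\,x$, using S4 and S7 if $k=0$ and S8 if $k>0$. The side condition of S8 holds because the function concerned is $x$. Then ask $d'+1$ and return the answer. If $p(u)$ is this process, put $r_{k+1}(i)=\mathbf{ret}(\mathbf{ret}\,\lambda u.p(u))$.

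By Theorem 2, $A$ is valid. Apply a process witnessing this to the realizers given by (i) at the world $\vec x$. The resulting process does not depend on $\vec x$. For $\vec x\in U$ it returns some $n$ with $R(\vec x,n)$. Now $\mathrm{sim}$ gives the index $e$.

(c)⇒(a). Let $k$ be the largest $k_i$. Subcomputations involve only arguments of type at most $k$. Add a sort for lists of such arguments, and put

$$\mathbf T(w)=\mathbf N(\mathrm{sig}(w))\land\bigwedge_{j\le k}\forall i\,\big(\mathbf N(i)\land\text{“}w_i\text{ has type }j\text{”}\to\mathbf T_j(w_i)\big).$$

Phrases in quotation marks are predicate constants. By transfinite induction on $\alpha$ we prove, for all $e,w,n$,

$$\mathbf N(e)\land\mathbf T(w)\land\text{“}\{e\}(w)=n\text{ by a computation of rank }\alpha\text{”}\to\mathbf N(n).$$

By Lemma 2 we can decide which schema $e$ belongs to. The subindices of $e$, and the positions it refers to, satisfy $\mathbf N$.

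- S1–S3 and S7 follow directly from $\mathbf T(w)$.
- For S4, the induction hypothesis gives $\mathbf N(m)$ for the value $m$ of the inner computation. So $\mathbf T$ holds of the list extended by $m$, and the induction hypothesis applies again.
- S5 is similar, after deciding whether the recursion argument is $0$.
- S6 and S9 rearrange the list computably, which preserves $\mathbf T$. In S9 the new index is an entry of type $0$, so it satisfies $\mathbf N$.
- In S8 we have $n=y\,G$, where $y$ has type $j+2$ and $G=\lambda z.\{h\}(y,z,\vec x)$. Assume $\mathbf T_j(z)$. Then $\mathbf T$ holds of the extended list, so the induction hypothesis gives $\mathbf N(G\,z)$. Thus $\mathbf T_{j+1}(G)$, and $\mathbf T_{j+2}(y)$ yields $\mathbf N(n)$.

Together with the axiom expressing (c), this proves $A$. ∎

**Corollary 2.** *Over the continuous functionals, the statement that every $y$ with $\mathbf T_2(y)$ has a modulus $n\in\mathbf N$ of uniform continuity on binary sequences is unprovable in HOL from true nc axioms.*

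*Proof.* The least modulus can be computed from $y$ and any modulus. So by Theorem 4 the fan functional would be Kleene computable. This contradicts Tait's theorem, see [11, 21]. ∎

The fan functional is computed by a sequential functional program [1]. So some total functionals that can be programmed cannot be extracted, whatever true nc axioms are used.

## 6. The limit of conservativity

Let $\mathcal N$ be the natural numbers with the primitive recursive functions.

**Theorem 5 (Sharpness).** *There is an IFP sentence $B$ such that $\mathcal N\vdash_{\rm HOL}B$ but not $\mathcal N\vdash B$. It has exactly one active occurrence of an inductive predicate that is not finitary.*

*Proof.* For $S\subseteq\mathbb N$, write $m\prec_Sn$ if $\langle0,m,n\rangle\in S$. Call $S$ a *certificate* for a sentence $B$ if:

1. $S$ codes an IFP derivation of $B$ from nc sentences without fixed points and one instance $\mathrm{TI}(\lambda)$.
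2. $S$ codes a countable expansion of $\mathcal N$ in which $\prec_S$ is the order on $\lambda$, together with a satisfaction relation showing that those first-order sentences are true.
3. $\prec_S$ is well-founded.

By Lemma 1 and the Löwenheim–Skolem theorem, $\mathcal N\vdash B$ if and only if $B$ has a certificate. Conditions 1 and 2 are arithmetical. We express them by a formula $\mathrm{Cert}(\ulcorner B\urcorner,X)$ built from doubly negated atoms by $\land,\to,\forall$.

By Kleene and Post [16] there is an arithmetical sequence of functions $g_n$, none of which is computable from the join of the others. Express its graph by an nc formula, and put

$$\theta(n)=\neg\neg\forall k\,\big(\mathbf N(k)\to\exists m\,(\mathbf N(m)\land g_n(k)=m)\big).$$

Let $\mathcal F_S$ be the frame with one consistent world in which the query $\langle n,k\rangle$ may be put exactly when $n\in S$, and is answered by $g_n(k)$. In this frame the formula under the double negation has a realizer if and only if $n\in S$. Therefore $[\![\theta(n)]\!]$ is full for $n\in S$ and empty otherwise. So $\theta$ has the same interpretation as the constant naming $S$.

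Let $\mathbf{Acc}_X(n)\stackrel\mu=\forall m\,(X(\langle0,m,n\rangle)\to\mathbf{Acc}_X(m))$. The diagonal lemma provides a closed term $t$ such that, with

$$A(X)=\neg\big(\mathrm{Cert}(t,X)\land\forall n\,\mathbf{Acc}_X(n)\big),$$

the value of $t$ is the Gödel number of $B=A(\theta)$. Classically, $A(S)$ says that $S$ is not a certificate for $B$.

Suppose $S$ is a certificate for $B$. By Theorem 2, $B$ is valid in $\mathcal F_S$, and hence so is $A(S)$. But $A(S)$ is an nc sentence, and no false nc sentence is valid in $\mathcal F_S$. So $A(S)$ is true, a contradiction. Thus $B$ has no certificate, and $\mathcal N\nvdash B$.

The argument that $B$ has no certificate can be carried out in classical higher-order arithmetic. It concerns only countable structures and frames with one world. For these, the interpretation of IFP formulas quantifies only over sets of numbers, and can be defined in that theory by recursion on formulas. So classical higher-order arithmetic proves $\forall X\,A(X)$.

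Apply Kuroda's translation, which inserts $\neg\neg$ in front of a formula and after each universal quantifier. It embeds classical into intuitionistic higher-order logic [6, 17]. The translated first-order axioms of arithmetic are true nc sentences. The translated induction axiom follows from Lemma 2(a) by induction on $\mathbf N$.

The formula $\mathrm{Cert}$ is equivalent to its translation. The formula $\forall n\,\mathbf{Acc}_X(n)$ implies its translation: if a predicate $P$ is progressive in the translated sense, then $\neg\neg P$ is progressive in the original sense. Hence $\mathcal N\vdash_{\rm HOL}\forall X\,A(X)$, and in particular $\mathcal N\vdash_{\rm HOL}B$. ∎

Consequently, no semantics that is sound for HOL with true nc axioms can be complete for IFP on all sentences. Also, the stage principle cannot be omitted from Corollary 1.

## 7. Conclusion

We have determined the reach of program extraction in IFP when arbitrary true nc axioms are allowed. For negatively finitary specifications, IFP proves exactly what intuitionistic higher-order logic proves, and provability reduces to winning a dialogue. For all other specifications, the stage principle suffices to capture the theorems of higher-order logic. At finite types the method yields exactly the Kleene computable functionals. Thus what IFP cannot extract, such as the fan functional or the conversion of Gray code to signed digits, cannot be obtained through further true nc axioms or through impredicative reasoning. It requires new computational principles.

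Two questions remain open here. The first is to describe plain IFP provability for formulas with negative infinitary inductive predicates. By Theorem 5, such a description must be sensitive to proof-theoretic strength. The second is to find the analogues of Theorems 3 and 4 for the concurrent extension of IFP [5], where Arthur should be allowed to pursue several hypotheses at once.
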